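\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vrb}{\overline{\vr}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\Ve}{\vc{V}_\ep}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\DC}{C^\infty_c}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ii}{\mathrm{i}}

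\title{A short proof of domain stability in the low Mach number limit
of compressible viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl, Karper, Kreml, and Stebel proved that weak solutions of the barotropic
Navier--Stokes system on exterior domains $\Ome$, which vary with the Mach number $\ep$,
converge locally strongly to a weak solution of the incompressible system. We give an
elementary proof of their theorem. The acoustic equation is tested against finitely many
functions independent of $\ep$, and local decay of acoustic waves is obtained from
Plancherel's identity in time and Rellich's uniqueness theorem. No elliptic estimates on
$\Ome$, spectral theory, or dispersive estimates are needed. The original hypotheses on the
smoothness and curvature of $\partial\Ome$ turn out to be superfluous: the uniform cone
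condition is enough.
\end{abstract}

\section{Introduction}\label{i}

The equations of \emph{incompressible} flow arise from those of a compressible fluid when the
Mach number tends to zero, see Klainerman and Majda \cite{KM}, Lions and Masmoudi \cite{LM1},
or the monograph \cite{FN}. Feireisl, Karper, Kreml, and Stebel \cite{FKKS} showed that this
limit is stable under perturbations of an \emph{exterior} domain, even when the boundary
oscillates more and more rapidly as the Mach number decreases. The purpose of this paper is to
give a short proof of their theorem, which also enlarges the class of admissible domains.

The density $\vr=\vr(t,x)$ and the velocity $\vu=\vu(t,x)$ obey the scaled
\emph{Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p(\vr)=\Div\tS(\Grad\vu),
\label{i2}\\
\tS(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big),\quad \mu>0,
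\label{i3}
\end{gather}
in $(0,T)\times\Ome$. Here $\ep$ is the Mach number and $\Ome\subset\R^3$ is an exterior domain
with outer normal $\vc n$. We impose \emph{complete slip} on the boundary and a constant state
at infinity:
\begin{equation}\label{i4}
\vu\cdot\vc n|_{\partial\Ome}=0,\quad [\tS\vc n]\times\vc n|_{\partial\Ome}=0,\qquad
\vr\to\vrb>0,\quad \vu\to0\ \text{ as }|x|\to\infty.
\end{equation}

For ill-prepared data, the obstacle to strong convergence of the velocities is the presence of
fast acoustic waves. On unbounded domains these waves decay locally. This has been shown by
means of Strichartz estimates on the whole space (Desjardins and Grenier \cite{DG}), and by
Kato's smoothing theorem or the RAGE theorem on domains with boundary (Feireisl \cite{F1,F2},
see also \cite{FKMN}). The waves are described by \emph{Lighthill's acoustic analogy} \cite{Li}:
in the variables $r=(\vr-\vrb)/\ep$ and $\vc V=\vr\vu$,
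\begin{equation}\label{i5}
\ep\partial_t r+\Div\vc V=0,\qquad \ep\partial_t\vc V+p'(\vrb)\Grad r=\ep\,\Div\mathbb{L},
\end{equation}
where $\mathbb L$ collects the viscous, convective, and nonlinear pressure terms.

In \cite{FKKS}, the second equation in \eqref{i5} is tested against
$\Grad\Delta_{\ep,N}^{-1}\varphi$, where $\Delta_{\ep,N}$ is the Neumann Laplacian on $\Ome$.
This calls for $W^{2,p}$ estimates and $L^p$ bounds of the Helmholtz projection on $\Ome$. If
the radii of curvature of $\partial\Ome$ are of order $\ep^\beta$, a factor $\ep^{-2\beta}$ is
lost. It is recovered from a dispersive estimate of order $\sqrt\ep$, which rests on a limiting
absorption principle uniform in $\ep$. Hence the restriction $\beta<1/4$. The extension to
heat-conducting fluids by Wr\'oblewska-Kami\'nska \cite{WK} follows the same route and has the
same restriction. Bella, Feireisl, and Oschmann \cite{BFO} allow much more general
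perturbations, but for bounded domains and well-prepared data.

We never solve \eqref{i5}, and we invert no operator on $\Ome$. Let $\Omega$ be the limit domain
and $A$ the spatial part of the acoustic operator, acting on test functions. The argument has
two steps:
\begin{itemize}
\item for every real frequency $\lambda$, a given gradient field can be approximated in
$L^2(\Omega)$ by functions $(\ii\lambda-A)\Psi$, where the vector part of $\Psi$ vanishes near
$\partial\Omega$; by compactness, finitely many $\Psi$ serve all frequencies;
\item for each of these $\Psi$, the right-hand side of \eqref{i5} is negligible, and
Plancherel's identity in time turns the approximation into local decay.
\end{itemize}
As the test functions do not depend on $\ep$, nothing is lost and no rate of decay is needed.

The idea of resolving the time frequencies at the scale $1/\ep$, and so reducing local decay to
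the absence of eigenvalues, is due to M\'etivier and Schochet \cite{MS}. They implemented it with
operator-valued defect measures for smooth solutions of the Euler equations, and Alazard
\cite{Al} extended it to a fixed exterior domain. The RAGE argument of \cite{F2} rests on the same
spectral property. The passage from a fixed-frequency inequality to a time integral by
Plancherel's identity goes back to Kato \cite{Ka}. Lions and Masmoudi \cite{LM2} used interior
test functions to identify the limit equation without proving strong convergence. Our
contribution is the finite family of test functions in Lemma \ref{L2}. It replaces both defect
measures and spectral calculus, and it is insensitive to the shape of $\partial\Ome$.

The paper is arranged as follows. Section \ref{m} contains the hypotheses, the standard facts we
quote, and the theorem. The energy bounds are derived in Section \ref{ub} and the acoustic
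equation in Section \ref{ae}. Section \ref{ld}, the core of the paper, proves local decay. The
proof is completed in Section \ref{co}.

\section{Preliminaries and main result}\label{m}

As in \cite{FKKS}, the pressure satisfies
\begin{equation}\label{m1}
p\in C[0,\infty)\cap C^1(0,\infty),\quad p'>0\ \text{in }(0,\infty),\quad
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty>0,\quad \gamma>\frac32 .
\end{equation}
We set
\[
P(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,\mathrm dz,\qquad
Q(\vr)=P(\vr)-P'(\vrb)(\vr-\vrb)-P(\vrb).
\]
The initial data are $\vr_{0,\ep}=\vrb+\ep r_{0,\ep}$ and $\vu_{0,\ep}$, where
\begin{equation}\label{m2}
\|r_{0,\ep}\|_{L^2(\Ome)}+\|r_{0,\ep}\|_{L^\infty(\Ome)}+\|\vu_{0,\ep}\|_{L^2(\Ome)}\le c .
\end{equation}
Throughout, $\ep$ is small and $c$ denotes positive constants independent of $\ep$ and $t$.

\subsection{Weak solutions}\label{ws}

By a \emph{weak solution} we mean a pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}(\Ome;\R^3))$, with
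$\vu\cdot\vc n|_{\partial\Ome}=0$, that has the following properties.
\begin{itemize}
\item For all $\varphi\in\DC([0,T)\times\R^3)$,
\begin{equation}\label{m3}
\int_0^T\!\!\int_{\Ome}\big(\vr\,\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big)\dx\dt
=-\int_{\Ome}\vr_{0,\ep}\varphi(0,\cdot)\dx .
\end{equation}
\item For all $\varphi\in\DC([0,T)\times\Ome;\R^3)$,
\begin{multline}\label{m4}
\int_0^T\!\!\int_{\Ome}\Big(\vr\vu\cdot\partial_t\varphi
+\big(\vr\vu\otimes\vu-\tS(\Grad\vu)\big):\Grad\varphi
+\frac{p(\vr)}{\ep^2}\Div\varphi\Big)\dx\dt\\
=-\int_{\Ome}\vr_{0,\ep}\vu_{0,\ep}\cdot\varphi(0,\cdot)\dx .
\end{multline}
\item For a.a. $\tau\in(0,T)$,
\begin{multline}\label{m5}
\int_{\Ome}\Big(\frac12\vr|\vu|^2+\frac{Q(\vr)}{\ep^2}\Big)(\tau,\cdot)\dx
+\int_0^\tau\!\!\int_{\Ome}\tS(\Grad\vu):\Grad\vu\dx\dt\\
\le\int_{\Ome}\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{Q(\vr_{0,\ep})}{\ep^2}\Big)\dx .
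\end{multline}
\end{itemize}
The definition in \cite{FKKS} asks for more: the continuity equation is renormalized, and
\eqref{m4} holds for all test functions tangent to the boundary, which encodes the slip
condition. We use neither property. Every weak solution of \eqref{i1}--\eqref{i4} in that sense
is a weak solution in ours.

\subsection{Admissible domains}\label{dc}

We call a family of domains (connected open sets) $\Ome\subset\R^3$ \emph{admissible} if there
are $d>0$, $\delta>0$, and $\omega\in(0,\pi/2)$, independent of $\ep$, such that:
\begin{itemize}
\item $\R^3\setminus\Ome\subset B_d=\{|x|<d\}$;
\item (\emph{uniform cone condition}) for each $x_0\in\partial\Ome$ there is a unit vector
$\vc e$ such that
\[
\{y:\ 0<|y-x|\le\delta,\ (y-x)\cdot\vc e>|y-x|\cos\omega\}\subset\Ome
\quad\text{for all }x\in\Ome,\ |x-x_0|<\delta .
\]
\end{itemize}
In \cite{FKKS} it is assumed in addition that $\partial\Ome$ is of class $C^2$ and is touched at
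each point, from both sides, by balls of radius at least $c\ep^\beta$, with $0<\beta<1/4$.

We quote three standard facts. They also belong to the background of \cite{FKKS}, and none of
them concerns the acoustic equation.

\begin{itemize}
\item \emph{Compactness (Henrot and Pierre \cite[Theorems 2.4.7 and 2.4.10]{HP}).}
Every sequence $\ep\to0$ has a subsequence for which there is a Lipschitz domain $\Omega$, with
$\R^3\setminus\Omega\subset\overline{B}_d$, such that
\begin{equation}\label{d1}
|\Ome\setminus\Omega|+|\Omega\setminus\Ome|\to0,\qquad
\text{each compact }K\subset\Omega\text{ lies in }\Ome\text{ for small }\ep .
\end{equation}
We call such an $\Omega$ a \emph{limit domain}. (The cited theorems are applied to
$\Ome\cap B_{2d}$. They also give Hausdorff convergence of the closures. Hence $\overline\Omega$
is connected, and so is $\Omega$, being Lipschitz.)

\item \emph{Uniform Sobolev and Korn inequalities.} For $\vc v\in W^{1,2}(\Ome;\R^3)$,
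\begin{align}
\|\vc v\|_{L^6(\Ome)}&\le c\|\vc v\|_{W^{1,2}(\Ome)},\label{d2}\\
\|\vc v\|_{W^{1,2}(\Ome)}&\le c\big(\|\tS(\Grad\vc v)\|_{L^2(\Ome)}+\|\vc v\|_{L^2(\Ome)}\big).
\label{d3}
\end{align}
For \eqref{d2} see Adams and Fournier \cite[Theorem 4.12]{AF}. Inequality \eqref{d3} with
$\Ome\cap B_{2d}$ in place of $\Ome$ is contained in Bucur and Feireisl
\cite[Proposition 4.1]{BF}. To add the region $|x|\ge2d$, apply the elementary inequality
$2\mu^2\|\Grad\vc w\|^2_{L^2(\R^3)}\le\|\tS(\Grad\vc w)\|^2_{L^2(\R^3)}$ to $\vc w=\zeta\vc v$,
where $\zeta$ is smooth, vanishes on $B_{3d/2}$, and equals $1$ outside $B_{2d}$.

\item \emph{Helmholtz decomposition in $L^2$ (Galdi \cite[Chapter III]{Ga}).}
On the fixed exterior Lipschitz domain $\Omega$,
\begin{equation}\label{d4}
L^2(\Omega;\R^3)=\overline{\{\vc w\in\DC(\Omega;\R^3):\Div\vc w=0\}}\ \oplus\
\overline{\{\Grad\phi|_\Omega:\phi\in\DC(\R^3)\}} .
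\end{equation}
(A field orthogonal to the first summand is a gradient. Its potential extends across the
obstacle, and every square integrable gradient on $\R^3$ is an $L^2$ limit of gradients of test
functions.) We write $\vc H$ for the orthogonal projection onto the first summand.
\end{itemize}

\subsection{Main result}

The limit problem is the \emph{incompressible Navier--Stokes system}
\begin{equation}\label{ins}
\Div\vc U=0,\qquad
\vrb\big(\partial_t\vc U+\Div(\vc U\otimes\vc U)\big)+\Grad\Pi=\mu\Delta\vc U,\qquad
\vc U(0,\cdot)=\vc U_0,
\end{equation}
with $\vc U\to0$ at infinity. As in \cite{FKKS}, a weak solution is a field
$\vc U\in L^2(0,T;W^{1,2}(\Omega;\R^3))$ such that $\Div\vc U=0$ and
\begin{equation}\label{insw}
\int_0^T\!\!\int_\Omega\big(\vrb\,\vc U\cdot\partial_t\varphi
+(\vrb\,\vc U\otimes\vc U-\mu\Grad\vc U):\Grad\varphi\big)\dx\dt
=-\int_\Omega\vrb\,\vc U_0\cdot\varphi(0,\cdot)\dx
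\end{equation}
for all $\varphi\in\DC([0,T)\times\Omega;\R^3)$ with $\Div\varphi=0$.

\begin{Theorem}\label{T}
Let $\{\Ome\}$ be an admissible family of domains and let $p$ satisfy \eqref{m1}. Let
$(\vre,\vue)$ be weak solutions in $(0,T)\times\Ome$ whose initial data satisfy \eqref{m2} and
$\vu_{0,\ep}\to\vu_0$ weakly in $L^2(\R^3;\R^3)$. Then, as $\ep\to0$,
\begin{gather}
\operatorname*{ess\,sup}_{t\in(0,T)}\|\vre(t,\cdot)-\vrb\|_{(L^2+L^q)(\Ome)}\to0
\quad\text{for }1\le q\le\gamma,\label{t1}\\
\|\vue\|_{L^2(0,T;W^{1,2}(\Ome;\R^3))}\le c .\label{t2}
\end{gather}
Moreover, if $\Omega$ is the limit domain along a sequence $\ep\to0$, then for a subsequence
\begin{equation}\label{t3}
\vue\to\vc U\quad\text{in }L^2((0,T)\times K;\R^3)\ \text{ for every compact }K\subset\R^3,
\end{equation}
where $\vue$ and $\vc U$ are extended by zero outside $\Ome$ and $\Omega$, respectively. The
limit $\vc U\in L^2(0,T;W^{1,2}(\Omega;\R^3))$ satisfies $\vc U\cdot\vc n|_{\partial\Omega}=0$
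and is a weak solution of \eqref{ins} in $(0,T)\times\Omega$ with $\vc U_0=\vc H[\vu_0]$.
\end{Theorem}

Theorem \ref{T} contains the main result of \cite{FKKS} (Theorem 2.1 there). The remaining
sections give its proof.

\section{Uniform bounds}\label{ub}

The estimates of this section are the usual consequences of the energy inequality,
cf.~\cite{FN,FKKS}. Outside $\Ome$ we put $\vre=\vrb$ and $\vue=0$, and we write
\[
r_\ep=\frac{\vre-\vrb}{\ep},\qquad \Ve=\vre\vue,\qquad \tS_\ep=1_{\Ome}\tS(\Grad\vue).
\]
Spatial norms and integrals are taken over $\R^3$ unless a set is indicated. Following
\cite{FN}, we split a function $h$ into its \emph{essential} and \emph{residual} parts:
\[
[h]_\ess=1_{\{\vrb/2\le\vre\le2\vrb\}}\,h,\qquad [h]_\res=h-[h]_\ess .
\]

\subsection{Energy bounds}

We have $Q(\vrb)=Q'(\vrb)=0$ and $Q''(\vr)=p'(\vr)/\vr>0$. By \eqref{m1}, therefore, $Q(\vr)$ is
comparable to $|\vr-\vrb|^2$ on $[\vrb/2,2\vrb]$, and to $1+\vr^\gamma$ outside any given
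neighborhood of $\vrb$. In particular, the right-hand side of \eqref{m5} is bounded, by
\eqref{m2}. Since $\tS:\Grad\vu=|\tS|^2/(2\mu)$, we obtain, for a.a. $t$,
\begin{gather}
\int\Big(\vre|\vue|^2+\frac{Q(\vre)}{\ep^2}\Big)\dx\le c,\qquad
\|\tS_\ep\|_{L^2(0,T;L^2)}\le c,\label{u1}\\
\|[r_\ep]_\ess\|_{L^2}+\|[\vue]_\ess\|_{L^2}+\|[\Ve]_\ess\|_{L^2}\le c,\qquad
\int[1+\vre^\gamma]_\res\dx\le c\ep^2 .\label{u2}
\end{gather}
Consequently,
\begin{equation}\label{u3}
\|[\vre-\vrb]_\ess\|_{L^2}\le c\ep,\qquad
\|[\vre-\vrb]_\res\|_{L^q}\le c\ep^{2/q}\quad(1\le q\le\gamma),
\end{equation}
which proves \eqref{t1}. Taking $q=1$, and applying the Cauchy--Schwarz inequality to
$[\sqrt{\vre}]_\res\sqrt{\vre}\,\vue$, we also get
\begin{equation}\label{u4}
\|[r_\ep]_\res\|_{L^1}+\|[\Ve]_\res\|_{L^1}\le c\ep .
\end{equation}

The residual set has measure at most $c\ep^2$. Thus H\"older's inequality and \eqref{d2} give
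$\|[\vue]_\res\|_{L^2}\le c\ep^{2/3}\|\vue\|_{W^{1,2}(\Ome)}$, and Korn's inequality \eqref{d3}
yields
\[
\|\vue\|_{W^{1,2}(\Ome)}\le
c\big(\|\tS_\ep\|_{L^2}+1+\ep^{2/3}\|\vue\|_{W^{1,2}(\Ome)}\big).
\]
For small $\ep$ the last term can be absorbed, and \eqref{t2} follows.

\subsection{Convergence}\label{cv}

From now on, $\ep$ runs through a sequence for which \eqref{d1} holds. By \eqref{t2} and
\eqref{d2}, $\vue$ is bounded in $L^2(0,T;L^2\cap L^6)$. Passing to a subsequence, we may assume
that $\vue$ and $1_{\Ome}\Grad\vue$ converge weakly in $L^2((0,T)\times\R^3)$. Let
$\vc U\in L^2(0,T;L^2\cap L^6)$ be the limit of $\vue$. By \eqref{d1}, the second limit equals
$\Grad\vc U$ in $\Omega$, so $\vc U\in L^2(0,T;W^{1,2}(\Omega;\R^3))$. As
$|\Ome\setminus\Omega|\to0$, H\"older's inequality gives
\begin{equation}\label{u5}
1_{\R^3\setminus\Omega}\,\vue\to0\quad\text{in }L^2(0,T;L^1\cap L^2).
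\end{equation}
In particular, $\vc U=0$ outside $\Omega$. Next, \eqref{u3} with $q=6/5$ and $q=3/2$ shows that
\[
\int|\vre-\vrb|\,|\vue|^k\dx\le c\ep\,\|\vue\|^k_{L^2\cap L^6},\qquad k=1,2 .
\]
Therefore
\begin{equation}\label{u6}
\Ve-\vrb\,1_\Omega\vue\to0\ \text{ in }L^2(0,T;L^1),\qquad
(\vre-\vrb)\,\vue\otimes\vue\to0\ \text{ in }L^1(0,T;L^1).
\end{equation}

Let $\varphi\in\DC([0,T)\times\Omega;\R^3)$ be solenoidal. By \eqref{d1}, it is admissible in
\eqref{m4} for small $\ep$. The pressure term vanishes, and the viscous term reduces to
$\mu\Grad\vue:\Grad\varphi$ after integration by parts. The initial term converges, with
$\int_\Omega\vu_0\cdot\varphi(0,\cdot)\dx=\int_\Omega\vc H[\vu_0]\cdot\varphi(0,\cdot)\dx$. In
view of \eqref{u6}, the identity \eqref{insw} follows as soon as \eqref{t3} is known. Thus it
remains to prove \eqref{t3}, together with $\Div\vc U=0$ and $\vc U\cdot\vc n|_{\partial\Omega}=0$.

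\section{The acoustic equation}\label{ae}

\subsection{Weak formulation}

We use the following space of test functions and the following operator, both independent of
$\ep$:
\[
\mathcal D=\DC(\R^3;\C)\times\DC(\Omega;\C^3),\qquad
A(\phi,\psi)=\big(p'(\vrb)\Div\psi,\ \Grad\phi\big).
\]
Only the vector component $\psi$ is required to vanish near $\partial\Omega$. Let
$\langle\cdot,\cdot\rangle$ be the bilinear pairing between $\C^4$-valued distributions and test
functions on $\R^3$, and put
\[
Z_\ep=(r_\ep,\Ve),\qquad
\pi_\ep=\frac{p(\vre)-p(\vrb)-p'(\vrb)(\vre-\vrb)}{\ep}.
\]
Fix $\Psi=(\phi,\psi)\in\mathcal D$. For small $\ep$, the support of $\psi$ lies in $\Ome$. Hence
\eqref{m3} and \eqref{m4} give, in the sense of distributions on $(0,T)$,
\begin{gather}
\ep\ddt\langle Z_\ep,\Psi\rangle-\langle Z_\ep,A\Psi\rangle=f_\ep[\Psi],\label{a1}\\
f_\ep[\Psi]=\int\pi_\ep\Div\psi\dx+\ep\int(\vre\vue\otimes\vue-\tS_\ep):\Grad\psi\dx .\label{a2}
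\end{gather}

\subsection{Uniform bounds on the acoustic variables and the forcing}

We write $Z_\ep=X_\ep+Y_\ep$ with $X_\ep=1_\Omega[Z_\ep]_\ess$. By \eqref{u2} and \eqref{u4},
\begin{equation}\label{a3}
\|X_\ep\|_{L^\infty(0,T;L^2)}\le c,\qquad
\|Y_\ep\|_{L^\infty(0,T;L^1)}\le c\big(\ep+|\Ome\setminus\Omega|^{1/2}\big)\to0 .
\end{equation}
Since $W^{2,2}(\R^3)\subset L^\infty(\R^3)$, it follows that $Y_\ep\to0$ in $L^2(0,T;W^{-2,2})$.

Next we claim that
\begin{equation}\label{a4}
f_\ep[\Psi]\to0\quad\text{in }L^2(0,T)\ \text{ for each }\Psi\in\mathcal D .
\end{equation}
The second term in \eqref{a2} is $O(\ep)$ in $L^2(0,T)$, by \eqref{u1}. For the first term, recall
that $p$ is only assumed to be $C^1$. For every $\kappa>0$,
\[
|p(\vr)-p(\vrb)-p'(\vrb)(\vr-\vrb)|\le\kappa|\vr-\vrb|+c(\kappa)Q(\vr)\qquad(\vr\ge0).
\]
This holds near $\vrb$ by differentiability, and elsewhere because the left-hand side is at most
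$c(1+\vr^\gamma)$. Hence $|\pi_\ep|\le\kappa|r_\ep|+c(\kappa)Q(\vre)/\ep$. By \eqref{u1} and
\eqref{a3}, the first term in \eqref{a2} is at most $c(\psi)(\kappa+c(\kappa)\ep)$ in absolute
value. Letting $\ep\to0$ and then $\kappa\to0$ proves \eqref{a4}.

\section{Local decay of acoustic waves}\label{ld}

\subsection{Absence of eigenvalues}

The following lemma is the only place where we exploit the unboundedness of $\Omega$. It is a form
of Rellich's uniqueness theorem \cite{Re}, whose classical proof we include.

\begin{Lemma}\label{L1}
For real $\lambda\ne0$, the restrictions to $\Omega$ of the functions $(\ii\lambda-A)\Psi$,
$\Psi\in\mathcal D$, are dense in $L^2(\Omega;\C^4)$.
\end{Lemma}

\begin{proof}
Suppose that $(s,\vc W)\in L^2(\Omega;\C^4)$ annihilates all these functions. Then
\[
\ii\lambda s+\Div\vc W=0,\qquad \ii\lambda\vc W+p'(\vrb)\Grad s=0
\]
in the sense of distributions in $\Omega$. Thus $\Delta s+k^2s=0$ with
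$k=|\lambda|/\sqrt{p'(\vrb)}>0$, and $s$ is real analytic in $\Omega$. It suffices to show that
$s=0$ for $|x|>d$. Indeed, then $s=0$ in the connected set $\Omega$, and $\vc W=0$ by the second
equation.

Let $\mathcal Y$ be a spherical harmonic of degree $\ell$. The function
$v(\sigma)=\sigma\int_{|y|=1}s(\sigma y)\mathcal Y(y)\,\mathrm dS_y$ belongs to $L^2(d,\infty)$
and solves
\[
v''+k^2v=\ell(\ell+1)\sigma^{-2}v .
\]
Hence $v''$, and therefore $v'$, belongs to $L^2(d,\infty)$, so $h=|v'|^2+k^2|v|^2$ is integrable.
The equation also gives $|h'|\le\ell(\ell+1)k^{-1}\sigma^{-2}h$, whence
$h(\sigma)\ge h(\sigma_0)e^{-\ell(\ell+1)/(kd)}$ for $\sigma\ge\sigma_0>d$. This is compatible
with integrability only if $h\equiv0$. As $\mathcal Y$ was arbitrary, $s=0$ for $|x|>d$.
\end{proof}

\subsection{An inequality uniform in the frequency}

\begin{Lemma}\label{L2}
Let $\phi\in\DC(\R^3)$, $w=(0,\Grad\phi)$, and $\kappa>0$. There are
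$\Psi_1,\dots,\Psi_N\in\mathcal D$ and a constant $C_\kappa$ such that
\begin{equation}\label{l1}
|\langle Z,w\rangle|\le\kappa\|X\|_{L^2}+C_\kappa\|Y\|_{W^{-2,2}}
+\sum_{j=1}^N\big|\langle Z,(\ii\lambda-A)\Psi_j\rangle\big|
\end{equation}
for all $\lambda\in\R$ and all $Z=X+Y$, where $X\in L^2(\R^3;\C^4)$ vanishes outside $\Omega$ and
$Y\in W^{-2,2}(\R^3;\C^4)$.
\end{Lemma}

\begin{proof}
We compactify the frequency axis by setting
\[
L_\theta=\ii\sin\theta-(\cos\theta)A,\qquad \theta\in[-\pi/2,\pi/2].
\]
For each $\theta$ there is $\Psi\in\mathcal D$ such that
\begin{equation}\label{l2}
\|w-L_\theta\Psi\|_{L^2(\Omega)}<\kappa .
\end{equation}
For $\theta=0$ we take $\Psi=(-\phi,0)$, which gives $L_0\Psi=w$. For $\theta=\pm\pi/2$ we have
$L_\theta=\pm\ii$, and $\mathcal D$ is dense in $L^2(\Omega;\C^4)$. For all other $\theta$ we
apply Lemma \ref{L1} with $\lambda=\tan\theta$.

For fixed $\Psi$, condition \eqref{l2} is open in $\theta$. By compactness, there are
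$\Psi_1,\dots,\Psi_N$ such that, for each $\theta$, one of them satisfies \eqref{l2}. Put
$C_\kappa=\max_{j,\theta}\|w-L_\theta\Psi_j\|_{W^{2,2}(\R^3)}$. Given $\lambda$, let
$\theta=\arctan\lambda$ and choose $\Psi_j$ satisfying \eqref{l2}. Then
\[
\langle Z,w\rangle=\langle X,w-L_\theta\Psi_j\rangle+\langle Y,w-L_\theta\Psi_j\rangle
+\cos\theta\,\langle Z,(\ii\lambda-A)\Psi_j\rangle,
\]
and \eqref{l1} follows.
\end{proof}

\subsection{Decay of the gradient part of the momentum}

\begin{Proposition}\label{P}
For every $\phi\in\DC(\R^3)$,
\[
\Big\{t\mapsto\int\Ve\cdot\Grad\phi\dx\Big\}\to0\quad\text{in }L^2(0,T).
\]
\end{Proposition}

\begin{proof}
The function in question is $\langle Z_\ep,w\rangle$ with $w=(0,\Grad\phi)$. Fix
$\chi\in\DC(0,T)$, $0\le\chi\le1$, and let
\[
\widehat Z_\ep(\xi)=\frac1{\sqrt{2\pi}}\int_0^Te^{-\ii\xi t}\chi(t)Z_\ep(t)\dt
=\widehat X_\ep(\xi)+\widehat Y_\ep(\xi),
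\]
where $\widehat X_\ep$ and $\widehat Y_\ep$ are defined in the same way. For
$\Psi\in\mathcal D$, equation \eqref{a1} gives
\[
\ep\ddt\langle\chi Z_\ep,\Psi\rangle-\langle\chi Z_\ep,A\Psi\rangle
=g_\ep[\Psi]:=\chi f_\ep[\Psi]+\ep\chi'\langle Z_\ep,\Psi\rangle\quad\text{on }\R .
\]
By \eqref{a3} and \eqref{a4}, $g_\ep[\Psi]\to0$ in $L^2(\R)$. The Fourier transform of the
left-hand side is $\langle\widehat Z_\ep(\xi),(\ii\ep\xi-A)\Psi\rangle$.

Now fix $\kappa>0$. Apply \eqref{l1} with $Z=\widehat Z_\ep(\xi)$ and $\lambda=\ep\xi$, and take
the $L^2$ norm in $\xi$. Plancherel's identity, for functions with values in the Hilbert spaces
$\C$, $L^2$, and $W^{-2,2}$, yields
\[
\|\chi\langle Z_\ep,w\rangle\|_{L^2(0,T)}\le\kappa\|X_\ep\|_{L^2(0,T;L^2)}
+C_\kappa\|Y_\ep\|_{L^2(0,T;W^{-2,2})}+\sum_{j=1}^N\|g_\ep[\Psi_j]\|_{L^2(\R)} .
\]
Neither $C_\kappa$ nor the $\Psi_j$ depend on $\ep$, so the last two terms tend to zero. By
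\eqref{a3}, the first term is at most $c\kappa$, and $\langle Z_\ep,w\rangle$ is bounded in
$L^\infty(0,T)$. Thus
\[
\limsup_{\ep\to0}\|\langle Z_\ep,w\rangle\|_{L^2(0,T)}\le c\kappa+c\|1-\chi\|_{L^2(0,T)},
\]
with $c$ independent of $\kappa$ and $\chi$. The right-hand side can be made arbitrarily small.
\end{proof}

\section{Strong convergence of the velocities}\label{co}

\subsection{Compactness in time of the momenta}

We first show that, for every $\vc w\in L^2(\Omega;\R^3)$,
\begin{equation}\label{c1}
\Big\{t\mapsto\int_\Omega\vue\cdot\vc w\dx\Big\}\to
\Big\{t\mapsto\int_\Omega\vc U\cdot\vc w\dx\Big\}\quad\text{in }L^2(0,T).
\end{equation}
Weak convergence is already known. Since $\vue$ is bounded in $L^2(0,T;L^2)$, it suffices by
\eqref{d4} to treat two kinds of test fields $\vc w$. For these, by \eqref{u6}, it is enough to
check that $t\mapsto\int\Ve\cdot\vc w\dx$ is precompact in $L^2(0,T)$.

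If $\vc w\in\DC(\Omega;\R^3)$ is solenoidal, then for small $\ep$
\[
\ddt\int\Ve\cdot\vc w\dx=\int(\vre\vue\otimes\vue-\tS_\ep):\Grad\vc w\dx .
\]
By \eqref{u1} and \eqref{a3}, $\int\Ve\cdot\vc w\dx$ is bounded in $W^{1,2}(0,T)$, and hence
precompact in $L^2(0,T)$. If $\vc w=\Grad\phi$ with $\phi\in\DC(\R^3)$, then
$\int\Ve\cdot\vc w\dx\to0$ in $L^2(0,T)$ by Proposition \ref{P}. This proves \eqref{c1}.

The second case also shows that, for a.a. $t$, $\int_\Omega\vc U\cdot\Grad\phi\dx=0$ for all
$\phi\in\DC(\R^3)$. By Green's formula on the Lipschitz domain $\Omega$, this means that
$\Div\vc U=0$ and $\vc U\cdot\vc n|_{\partial\Omega}=0$.

Now let $G$ be a cube with $\overline G\subset\Omega$. Let $\{\vc e_k\}$ be the orthonormal cosine
basis of $L^2(G;\R^3)$, with $-\Delta\vc e_k=\nu_k\vc e_k$ and $\nu_k\nearrow\infty$. For
$\vc v\in W^{1,2}(G;\R^3)$ and large $n$,
\[
\|\vc v\|^2_{L^2(G)}\le\sum_{k<n}\Big|\int_G\vc v\cdot\vc e_k\dx\Big|^2
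+\frac1{\nu_n}\|\Grad\vc v\|^2_{L^2(G)} .
\]
Take $\vc v=\vue-\vc U$ and integrate in time. Letting $\ep\to0$ and then $n\to\infty$, and using
\eqref{c1} and \eqref{t2}, we find that $\vue\to\vc U$ in $L^2((0,T)\times G)$.

Finally, let $K\subset\R^3$ be compact. Finitely many such cubes cover $K\cap\Omega$ up to a set
$E$ of arbitrarily small measure, and the bound in $L^2(0,T;L^6)$ gives
$\|\vue-\vc U\|_{L^2((0,T)\times E)}\le c|E|^{1/3}$. On $K\setminus\Omega$ we use \eqref{u5}. This
proves \eqref{t3}. In view of Section \ref{cv}, Theorem \ref{T} is proved. \qed

\subsection{Boundary conditions}

Like the theorem of \cite{FKKS}, Theorem \ref{T} makes no assertion about the tangential trace of
$\vc U$. That trace depends on the fine structure of $\partial\Ome$; see Bucur, Feireisl,
Ne\v casov\'a, and Wolf \cite{BFNW} and \cite[Section 6.2]{FKKS} for conditions under which it
vanishes.

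The tangential part of the boundary condition in \eqref{i4} played no role in our proof. Finite
energy weak solutions with the no-slip condition, or with Navier's condition and any nonnegative
friction coefficient, also satisfy \eqref{m3}--\eqref{m5}. Theorem \ref{T} therefore applies to
them as well.

\end{document}
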